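# The free subset property decides Kalikow's problem and Mrówka's hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalikow asked whether eventual equality of sequences of reals reduces to eventual equality of binary sequences by a map whose $n$-th output depends only on the first $n$ inputs. Shelah gave a sufficient condition and showed that a negative answer is consistent. We prove in ZFC that the answer is negative if and only if every algebra on the continuum with countably many operations has an infinite free subset. We prove that the same statement is equivalent to Mrówka's hypothesis $S(\aleph_0)$ from the dimension theory of metric spaces. Both Mrówka's hypothesis and the failure of Kalikow's property are therefore equiconsistent with an $\omega$-Erdős cardinal. Finally, we show that Mrówka's hypothesis with $G_\delta$ sets in place of $F_\sigma$ sets implies that $0^\sharp$ exists.

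## 1. Introduction

We work in ZFC. Ordinals are discrete, and $\lambda^\omega$ has the product topology. We write $x=^*y$ if $x_n=y_n$ for all but finitely many $n$. A map $\Phi:\lambda^\omega\to\kappa^\omega$ is a *homomorphism* if $x=^*y$ implies $\Phi(x)=^*\Phi(y)$. It is a *reduction* if the converse implication also holds. Put $\mathfrak c=2^{\aleph_0}$.

### Previous results

**Free subsets.** An algebra is a set with finitary operations, constants allowed. A subset $X$ is *free* if no $a\in X$ lies in the subalgebra generated by $X\setminus\{a\}$. Let $\mathrm{Fr}_\kappa(\lambda)$ say that every algebra on $\lambda$ with at most $\kappa$ operations has an infinite free subset. We omit $\kappa$ when it is $\aleph_0$. Let $\mathfrak f$ be the least $\lambda$ with $\mathrm{Fr}(\lambda)$, or $\infty$ if there is none.

The following facts are due to Devlin and Devlin–Paris [De, DP]; see [Do, Theorem 3.3 and Corollary 3.4].

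- **(F1)** $\mathrm{Fr}(\lambda)$ holds if $\lambda\to(\omega)^{<\omega}_2$, and also if $\lambda$ is real-valued measurable.
- **(F2)** $\mathrm{Fr}(\lambda)$ is preserved by ccc forcing.
- **(F3)** $\mathrm{Fr}(\lambda)$ implies that $\lambda\to(\omega)^{<\omega}_2$ holds in $L$.

The least $\lambda$ with $\lambda\to(\omega)^{<\omega}_2$ is the $\omega$-Erdős cardinal. Always $\mathfrak f\ge\aleph_\omega$, and Koepke [Ko] showed that equality is equiconsistent with a measurable cardinal.

**Kalikow's problem.** $\mathrm{KL}(\lambda,\kappa)$ says that there is a reduction $\Phi:\lambda^\omega\to\kappa^\omega$ such that $\Phi(x)(n)$ depends only on $x{\restriction}n$. Kalikow [Ka] proved $\mathrm{KL}(\aleph_1,2)$ and asked about $\mathrm{KL}(\mathfrak c,2)$.

Shelah [Sh] proved $\mathrm{KL}(\lambda,2)$ when $\lambda\le\mathfrak c$ and some algebra on $\lambda$ with countably many operations has no infinite strictly decreasing chain of subalgebras. In the other direction, he showed that $\mathrm{KL}(\mathfrak c,2)$ fails after adding enough Cohen reals to a model with a cardinal $\lambda\to(\omega_1\cdot\omega)^{<\omega}_{\mathfrak c}$. He remarked that $\omega^2$ suffices in place of $\omega_1\cdot\omega$, and gave a version for $\aleph_\omega$. These negative results use ground-model indiscernibles and special features of Cohen forcing. They leave open both the converse of his positive theorem and the exact consistency strength.

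**Mrówka's hypothesis.** A *line in direction $n$* in $\lambda^\omega$ is obtained by fixing all coordinates except the $n$-th. Call a sequence $\langle A_n:n<\omega\rangle$ of subsets of $\lambda^\omega$ *$\kappa$-thin* if each $A_n$ meets every line in direction $n$ in at most $\kappa$ points. Mrówka's hypothesis $S(\aleph_0)$ says that $\mathfrak c^\omega$ has no $\aleph_0$-thin cover by $F_\sigma$ sets.

From this hypothesis Mrówka [Mr] obtained a metrizable space of small inductive dimension zero with no completion of small inductive dimension zero. Kulesza [Ku] obtained metrizable spaces with $\operatorname{ind}=0$ and $\dim=n$ for every $n$.

Dougherty [Do] proved that $\mathrm{Fr}_\kappa(\lambda)$ is equivalent to the nonexistence of $\kappa$-thin *open* covers of $\lambda^\omega$. He placed the consistency strength of $S(\aleph_0)$, and of its Borel version, between $\lambda\to(\omega)^{<\omega}_2$ and $\lambda\to(\omega_1+\omega)^{<\omega}_2$. The latter relation implies that $0^\sharp$ exists.

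### New results

For an ordinal $\lambda$, let $D_\kappa(\lambda)$ say that every algebra on $\lambda$ with at most $\kappa$ operations has an infinite strictly decreasing sequence of subalgebras.

**Theorem A.** For infinite cardinals $\kappa,\lambda$ the following are equivalent.

1. $\mathrm{Fr}_\kappa(\lambda)$.
2. $D_\kappa(\lambda)$.
3. Every continuous homomorphism $\lambda^\omega\to\kappa^\omega$ is constant on a product $\prod_nX_n$ of nonempty sets, infinitely many of which have two elements.
4. $\lambda^\omega$ has no $\kappa$-thin cover by $F_\sigma$ sets.

The equivalence of (1) and (2) belongs to the classical theory of free subsets. The main new assertions are that they imply (3) and (4).

**Theorem B.** Let $\lambda$ be an infinite cardinal and let $\kappa$ be a cardinal with $2\le\kappa<\mathfrak f$. Then
$$\mathrm{KL}(\lambda,\kappa)\iff \lambda\le\kappa^{\aleph_0}\text{ and }\lambda<\mathfrak f .$$
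These conditions are also equivalent to the existence of a continuous reduction $\lambda^\omega\to\kappa^\omega$. For every infinite $\kappa$, the property $\mathrm{Fr}_\kappa(\lambda)$ implies $\neg\mathrm{KL}(\lambda,\kappa)$.

**Corollary C.** In ZFC,
$$\neg\mathrm{KL}(\mathfrak c,2)\iff \mathrm{Fr}(\mathfrak c)\iff S(\aleph_0).$$
These statements are equiconsistent with the existence of an $\omega$-Erdős cardinal. They hold in every ccc extension in which $\mathfrak c$ is at least the $\omega$-Erdős cardinal of the ground model. They also hold if Lebesgue measure extends to a countably additive measure on all sets of reals.

*Proof from Theorems A and B.* Thin covers restrict to smaller cardinals, so Theorem A shows that $\mathrm{Fr}(\lambda)$ holds exactly when $\lambda\ge\mathfrak f$. The equivalences follow. Fact (F3) gives the lower bound on consistency strength. Facts (F1) and (F2) give the assertion about ccc extensions, and hence the upper bound. A total extension of Lebesgue measure yields a real-valued measurable cardinal $\le\mathfrak c$, to which (F1) applies. ∎

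In particular, the spaces of Mrówka and Kulesza exist in a ccc extension of $L$, provided $L$ has an $\omega$-Erdős cardinal. Our last theorem shows that $F_\sigma$ cannot be replaced by $G_\delta$ in Theorem A.

**Theorem D.** If $0^\sharp$ does not exist, then for every $\lambda$ the space $\lambda^\omega$ has an $\aleph_0$-thin cover by $G_\delta$ sets.

The proofs of Theorems A and B use neither forcing nor indiscernibles. We assign ordinal ranks to a putative counterexample and choose an instance of least rank $\xi$. We then take models $N\subsetneq N'$ with the same order type below $\xi$. A point of $N'\setminus N$ can be placed in front of a tree from $N$, and this raises the rank, a contradiction.

The stabilization of order types along a chain of hulls is familiar from the lower bound arguments of [DP, Ko]. Here we use it to transfer ranks.

## 2. Transferring ranks between models

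Concatenation of sequences is written by juxtaposition. Given $\lambda$, let $H=H_\chi$ for a regular $\chi>2^{2^\lambda}$. The maps, trees and ranks in Sections 3 and 5 belong to $H$ and are computed correctly there.

Note that $D_\kappa(\mu)$ fails when $|\mu|\le\kappa$, since every element can be named by a constant.

**Lemma 1.** Let $\kappa,\lambda$ be infinite cardinals with $D_\kappa(\lambda)$, and let $\mu<\lambda$ be an ordinal for which $D_\kappa(\mu)$ fails. Given $p\in H$ and $\xi,\eta<\chi$, there are elementary submodels $N\subseteq N'$ of $(H,\in)$ and an ordinal $\delta$ such that:

- (a) $\lambda,\mu,p,\xi,\eta\in N$ and $N\cap\mu=N'\cap\mu$;
- (b) $\delta\in N'\setminus N$ and $\delta<\sup(N\cap\lambda)$;
- (c) $\operatorname{otp}(N\cap\xi)=\operatorname{otp}(N'\cap\xi)$ and $\operatorname{otp}(N\cap\eta)=\operatorname{otp}(N'\cap\eta)$.

*Proof.* Fix an algebra $\mathcal B$ on $\mu$, with operations indexed by $\kappa$, witnessing $\neg D_\kappa(\mu)$. Expand $(H,\in)$ by Skolem functions and by constants for $\lambda,\mu,p,\xi,\eta,\mathcal B$ and all ordinals below $\kappa$.

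Restrict every term of this structure to $\lambda$, replacing values outside $\lambda$ by $0$. This gives an algebra on $\lambda$ with at most $\kappa$ operations. Each of its subalgebras $B$ satisfies $\mathrm{Sk}(B)\cap\lambda=B$, where $\mathrm{Sk}$ denotes the Skolem hull.

Take strictly decreasing subalgebras $B_n$ and put $N_n=\mathrm{Sk}(B_n)$. The sets $N_n\cap\mu$ are subalgebras of $\mathcal B$, so they are eventually constant. The ordinals
$$\operatorname{otp}(N_n\cap\xi),\qquad \operatorname{otp}(N_n\cap\eta),\qquad \sup(N_n\cap\lambda)$$
are nonincreasing in $n$, so they too are eventually constant.

For large $n$, take $N'=N_n$, $N=N_{n+1}$ and $\delta\in B_n\setminus B_{n+1}$. Since $\delta+1\in N'\cap\lambda$, we have $\delta<\sup(N'\cap\lambda)=\sup(N\cap\lambda)$. ∎

**Lemma 2.** Let $N\subseteq N'$ be elementary submodels of $H$, and let $\xi\in N$ satisfy $\operatorname{otp}(N\cap\xi)=\operatorname{otp}(N'\cap\xi)$. Let $\langle S_\beta:\beta\le\xi\rangle\in N$ and $\langle S'_\beta:\beta\le\xi\rangle\in N'$ be decreasing sequences of sets, with intersections taken at limits. Suppose that $S_0\cap N\subseteq S'_0$ and that, for all $\beta\in N\cap\xi$ and $\gamma\in N'\cap\xi$,
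$$S_\beta\cap N\subseteq S'_\gamma\ \Longrightarrow\ S_{\beta+1}\cap N\subseteq S'_{\gamma+1}.$$
Then $S_\xi\cap N\subseteq S'_\xi$.

*Proof.* Let $e:N\cap(\xi+1)\to N'\cap(\xi+1)$ be the order isomorphism. It fixes $0$ and $\xi$. Both models are closed under ordinal successor and predecessor, so $e$ commutes with successor and sends limits to limits.

We prove $S_\beta\cap N\subseteq S'_{e(\beta)}$ by induction on $\beta\in N\cap(\xi+1)$. The zero and successor steps are the hypotheses. Let $\beta$ be a limit and $s\in S_\beta\cap N$. By induction, $s\in S'_\gamma$ for every $\gamma\in N'\cap e(\beta)$. By elementarity of $N'$, this holds for every $\gamma<e(\beta)$. Hence $s\in S'_{e(\beta)}$. ∎

A *tree* is a set of finite sequences closed under initial segments, and $[T]$ is its set of infinite branches. A *derivative* $d$ assigns to each tree $T$ on a fixed set a subtree $dT$. Iterate it, taking intersections at limits, to obtain trees $d^\beta T$.

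Every nonempty tree contains the empty sequence. So for $T\ne\emptyset$ there are two possibilities.

- There is a last $\beta$ with $d^\beta T\neq\emptyset$. We call it $\mathrm{rk}_d(T)$.
- The iteration stabilizes at a nonempty tree $K$ with $dK=K$. We put $\mathrm{rk}_d(T)=\infty$.

Put $\mathrm{rk}_d(\emptyset)=-1$. In all cases, $\mathrm{rk}_d(T)\ge\xi$ means that $d^\xi T\ne\emptyset$.

**Lemma 3.** Let $N,N',\xi$ be as in Lemma 2. Let $d$ be a derivative of the form
$$dT=\{s\in T:\exists t\in T\ (s\mathrel Rt)\}$$
for a relation $R\in N$. If $T\in N$ and $T'\in N'$ are trees with $T\cap N\subseteq T'$ and $\mathrm{rk}_d(T)\ge\xi$, then $\mathrm{rk}_d(T')\ge\xi$.

*Proof.* Apply Lemma 2 to $S_\beta=d^\beta T$ and $S'_\beta=d^\beta T'$. For the successor condition, if $\beta\in N$ and $s\in S_{\beta+1}\cap N$, elementarity gives $t\in S_\beta\cap N$ with $s\mathrel Rt$. If $S_\beta\cap N\subseteq S'_\gamma$, then $s,t\in S'_\gamma$, so $s\in S'_{\gamma+1}$. Finally, the empty sequence belongs to $S_\xi\cap N$, and hence to $S'_\xi$. ∎

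## 3. Continuous homomorphisms

**Proposition 4.** Let $\kappa,\lambda,\mu$ be as in Lemma 1. Every continuous homomorphism $\Phi:\lambda^\omega\to\mu^\omega$ is constant on a product of nonempty sets, infinitely many of which have two elements.

With $\mu=\kappa$, this proves (2)⇒(3) of Theorem A.

*Proof.* Suppose that $\Phi$ is a counterexample.

**Step 1: ranks.** Let $P$ be the set of one-element and two-element subsets of $\lambda$. For $s,t\in\lambda^{<\omega}$ of equal length and $k<\omega$, let $B(s,t,k)$ be the set of $X\in P^\omega$ such that all the sequences
$$\Phi(sy),\quad \Phi(ty)\qquad\Big(y\in\prod_nX_n\Big)$$
have one and the same restriction to $[k,\omega)$. By continuity, this set is closed in $P^\omega$. Let $T(s,t,k)$ be the tree of finite initial segments of its members. Then $[T(s,t,k)]=B(s,t,k)$, and the definition is symmetric in $s,t$.

No $X\in B(s,t,k)$ has infinitely many two-element entries. Otherwise, fix $y\in\prod_nX_n$. By continuity at $sy$, we could replace finitely many $X_n$ by $\{y_n\}$ and make $z\mapsto\Phi(sz)$ constant on the resulting product. This contradicts the choice of $\Phi$.

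For $\sigma,\tau\in P^{<\omega}$, let $\sigma\mathrel R\tau$ mean that $\tau$ extends $\sigma$ and has a two-element entry at some position $\ge|\sigma|$. Let $d$ be the associated derivative, as in Lemma 3, and write $\mathrm{rk}$ for $\mathrm{rk}_d$.

A nonempty tree fixed by $d$ has a branch with infinitely many two-element entries. Hence $\mathrm{rk}\,T(s,t,k)<\infty$ for all $s,t,k$. Each $T(w,w,k)$ is nonempty, since it contains all finite sequences of singletons. Let
$$\xi=\min\{\mathrm{rk}\,T(w,w,k):w\in\lambda^{<\omega},\ k<\omega\},$$
and fix $w,k_0$ attaining the minimum. Take $N,N',\delta$ from Lemma 1, with $p=(\Phi,w)$ and $\eta=\xi$.

**Step 2: forgetting $\delta$.** Since $\Phi$ is a homomorphism, the completely metrizable space $(N\cap\lambda)^\omega$ is covered by the countably many closed sets
$$\{y:\Phi(w\delta y)\text{ and }\Phi(w0y)\text{ agree on }[k,\omega)\},\qquad k<\omega.$$
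By the Baire category theorem, there are $k<\omega$ and $u\in(N\cap\lambda)^{<\omega}$ such that
$$\Phi(w\delta uy){\restriction}[k,\omega)=\Phi(w0uy){\restriction}[k,\omega)\quad\text{for all }y\in(N\cap\lambda)^\omega. \tag{3.1}$$
After appending enough zeros to $u$, continuity also gives $c\in\mu^k$ such that
$$\Phi(w\delta uy){\restriction}k=c\quad\text{for all }y\in\lambda^\omega. \tag{3.2}$$
We have $u\in N$ and $c\in N'$. Since $N'\cap\mu=N\cap\mu$, in fact $c\in N$.

**Claim.** Let $s\in N\cap\lambda^{<\omega}$ have length $|w0u|$. If $\mathrm{rk}\,T(s,w0u,k)\ge\xi$, then $\mathrm{rk}\,T(s,w\delta u,k)\ge\xi$.

To prove this, let $\sigma\in T(s,w0u,k)\cap N$. By elementarity, $\sigma$ extends to some $X\in B(s,w0u,k)\cap N$. Each $X_n$ is a finite element of $N$, so $\prod_nX_n\subseteq(N\cap\lambda)^\omega$. By (3.1), $X\in B(s,w\delta u,k)$. Thus
$$T(s,w0u,k)\cap N\subseteq T(s,w\delta u,k).$$
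The first tree belongs to $N$ and the second to $N'$, so Lemma 3 proves the Claim.

**Step 3: duplicating $\delta$.** By minimality of $\xi$, we have $\mathrm{rk}\,T(w0u,w0u,k)\ge\xi$. The Claim and symmetry give $\mathrm{rk}\,T(w\delta u,w0u,k)\ge\xi$. Together with (3.2), this shows that $\alpha=\delta$ satisfies
$$\mathrm{rk}\,T(w\alpha u,w0u,k)\ge\xi\quad\text{and}\quad\forall y\in\lambda^\omega\ \ \Phi(w\alpha uy){\restriction}k=c. \tag{3.3}$$
All parameters of (3.3) other than $\alpha$ belong to $N$. Therefore some $\alpha\in N\cap\lambda$ satisfies (3.3), and necessarily $\alpha\ne\delta$. Applying the Claim again, with $s=w\alpha u$, we obtain
$$\mathrm{rk}\,T(w\alpha u,w\delta u,k)\ge\xi. \tag{3.4}$$

Let $\pi=\langle\{\alpha,\delta\},\{u_0\},\dots,\{u_{|u|-1}\}\rangle$. If $X\in B(w\alpha u,w\delta u,k)$, then (3.2) and (3.3) show that $z\mapsto\Phi(wz)$ is constant on the product of $\pi X$. Hence $\sigma\mapsto\pi\sigma$ maps $T(w\alpha u,w\delta u,k)$ into $T(w,w,k_0)$.

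This map preserves $R$, so by induction it maps each iterated derivative of the first tree into the corresponding derivative of the second. By (3.4), $\pi\in d^\xi T(w,w,k_0)$. Since $\emptyset\mathrel R\pi$, the rank of $T(w,w,k_0)$ is at least $\xi+1$, a contradiction. ∎

## 4. Constructing homomorphisms and reductions

A *reporting scheme* consists of the following data for each $j<\omega$:

- a set $W_j$ of nonempty finite sequences from $\lambda$, none a proper initial segment of another;
- a map $M_j$ from $W_j$ into a fixed set $\Sigma$ of messages.

For $x\in\lambda^\omega$, say that $j$ *reports at time $m$* if $\langle x_j,\dots,x_{m-1}\rangle\in W_j$. Its message is the value of $M_j$ at that sequence. Define
$$\Phi(x)(m)=\{(j,a): j\text{ reports at time }m\text{ with message }a\}.$$
This finite set depends only on $x{\restriction}m$. It ranges over a set of size at most $|\Sigma|+\aleph_0$.

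Each $j$ reports at most once, at a time greater than $j$, and its report depends only on the coordinates $\ge j$. There are two consequences:

- $\Phi$ is a homomorphism.
- If $\Phi(x)=^*\Phi(x')$, then every sufficiently large $j$ either reports in neither sequence, or reports in both at the same time with the same message.

Now suppose that an algebra on $\lambda$ has no infinite strictly decreasing chain of subalgebras. Given $x\in\lambda^\omega$, call $j$ *dependent* if $x_j$ is generated by $\{x_l:l>j\}$. The subalgebras generated by the tails of $x$ stabilize, so all but finitely many $j$ are dependent.

**Proof of (3)⇒(2) in Theorem A.** Fix an algebra witnessing $\neg D_\kappa(\lambda)$. Let $W_j$ consist of the sequences $\langle a_0,\dots,a_i\rangle$ that are minimal, under initial segment, with $a_0$ generated by $a_1,\dots,a_i$. As message, choose a term $t$ with $a_0=t(a_1,\dots,a_i)$. This defines a continuous homomorphism $\Phi:\lambda^\omega\to\kappa^\omega$.

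Suppose that $\Phi$ is constant on a product as in (3). Take $x$ in the product and a dependent $j$ with $|X_j|=2$. Let $x'$ be the point of the product differing from $x$ only at $j$. Then $j$ reports the same term at the same time in both sequences. Hence $x'_j=x_j$, a contradiction. ∎

For countable $\kappa$, the next proposition is Shelah's positive theorem. We keep his idea of transmitting initial segments of codes for values of terms. The reporting scheme gives a much shorter proof.

**Proposition 5.** If $\kappa\ge2$, $\lambda\le\kappa^{\aleph_0}$ and $D_{\aleph_0}(\lambda)$ fails, then $\mathrm{KL}(\lambda,\kappa)$ holds.

*Proof.* Fix a witnessing algebra and distinct $r_\alpha\in\kappa^\omega$ for $\alpha<\lambda$. List all terms, with repetitions, as $t_1,t_2,\dots$, so that the variables of $t_i$ are among $v_1,\dots,v_i$.

Let $j$ report at time $g_x(j)=j+i+1$, where $i\geq1$ is least such that
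$$x_j=t_i(x_{j+1},\dots,x_{j+i}),$$
if there is such an $i$. Every dependent $j$ reports.

We define the message sent by $j$ at time $m$. A *guess* is a pair $(n,h)$, where $n\le j$ and $h$ is a function on $[n,j)$ with $l+2\le h(l)\le m$ for each $l$. There are only finitely many guesses. Given one, put $a_l=x_l$ for $j\le l<m$ and compute backwards:
$$a_l=t_{h(l)-l-1}(a_{l+1},\dots,a_{h(l)-1})\qquad(l=j-1,\dots,n).$$
The message is the finite table that assigns $r_{a_n}{\restriction}m$ to each guess $(n,h)$. It depends only on $j$ and $\langle x_j,\dots,x_{m-1}\rangle$.

Let $\Phi$ be the resulting homomorphism, and suppose $\Phi(x)=^*\Phi(x')$. Take any $n$ so large that every $j\ge n$ reports in both sequences, at the same time $g(j)$ and with the same message.

Since $g$ is unbounded, infinitely many $j\ge n$ satisfy $g(j)=\max\{g(l):n\le l\le j\}$. For each such $j$, the pair $(n,g{\restriction}[n,j))$ is a guess. Its backward computation yields $x_n$ from $x$ and $x'_n$ from $x'$. Therefore
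$$r_{x_n}{\restriction}g(j)=r_{x'_n}{\restriction}g(j)$$
for infinitely many $j$, and so $x_n=x'_n$. Thus $\Phi$ is a reduction.

The output alphabet has size at most $\kappa+\aleph_0$, which finishes the proof for infinite $\kappa$. For finite $\kappa$, regard $\Phi(x)$ as an element of $\omega^\omega$ and fix an injection $q:\omega\times\omega\to\omega$ with $q(m,a)\ge m$. Replace $\Phi(x)$ by the characteristic function of $\{q(m,\Phi(x)(m)):m<\omega\}$. This is still a reduction, and its $i$-th bit depends only on $x{\restriction}i$. ∎

## 5. Thin $F_\sigma$ covers

The following statement needs no definability assumption on the sets $A_n$.

**Proposition 6.** Let $\kappa,\lambda$ be infinite cardinals with $D_\kappa(\lambda)$, and let $\langle A_n:n<\omega\rangle$ be $\kappa$-thin. There is a nonempty closed $C\subseteq\lambda^\omega$ such that every $A_n\cap C$ has empty interior in $C$.

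*Proof.* By restricting the sets, we may assume that $\lambda$ is least with $D_\kappa(\lambda)$.

**Step 1: ranks.** Consider pairs $(k,\mu)$, where $k<\omega$ and $\mu$ is an ordinal with $\kappa\le\mu<\lambda$. Call $x\in\lambda^\omega$ *$(k,\mu)$-safe at $n$* if
$$wx\notin A_{k+n}\quad\text{for every }w\in\mu^k.$$
Define a derivative by
$$d_{k,\mu}T=\{s\in T:\text{some }x\in[T]\text{ extending }s\text{ is }(k,\mu)\text{-safe at every }n<|s|\}.$$
Let $T^\beta_{k,\mu}$ be its $\beta$-th iterate starting from $\lambda^{<\omega}$. Let $\xi(k,\mu)$ be the corresponding rank of $\lambda^{<\omega}$.

It suffices to show that $\xi(0,\kappa)=\infty$. Indeed, we then have a nonempty tree $K=d_{0,\kappa}K$, and $C=[K]$ is nonempty. Given $s\in K$ and $n<\omega$, extend $s$ within $K$ to length greater than $n$. Some branch through this extension is $(0,\kappa)$-safe at $n$, which means that it avoids $A_n$. Thus $A_n\cap C$ has empty interior in $C$.

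Suppose, then, that $\xi(k,\mu)<\infty$ for some pair. For any such pair, the last nonempty tree $T^{\xi(k,\mu)}_{k,\mu}$ has no infinite branch, since otherwise the empty sequence would survive another step. Let
$$\ell T=\{s\in T:s\text{ has a proper extension in }T\}.$$
A tree has $\ell$-rank $\infty$ exactly when it has an infinite branch. Hence
$$\eta(k,\mu)=\mathrm{rk}_\ell\big(T^{\xi(k,\mu)}_{k,\mu}\big)$$
is an ordinal.

Among these pairs, choose $(k,\mu)$ for which $(\xi,\eta)=(\xi(k,\mu),\eta(k,\mu))$ is lexicographically least. Take $N,N',\delta$ from Lemma 1 with $p=\langle A_n:n<\omega\rangle$. Choose $\nu\in N\cap\lambda$ greater than both $\delta$ and $\mu$. For $\beta\le\xi$ put
$$S_\beta=T^\beta_{k+1,\nu},\qquad S'_\beta=\{s:\delta s\in T^\beta_{k,\mu}\}.$$
The first sequence belongs to $N$ and the second to $N'$.

**Step 2: we show that $S_\xi\cap N\subseteq S'_\xi$.** We verify the hypotheses of Lemma 2. Both sequences start at $\lambda^{<\omega}$ and are continuous at limits. Suppose that $\beta\in N\cap\xi$, $\gamma\in N'\cap\xi$ and $S_\beta\cap N\subseteq S'_\gamma$. Let $s\in S_{\beta+1}\cap N$.

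By elementarity, there is $y\in[S_\beta]\cap N$ which extends $s$ and is $(k+1,\nu)$-safe at every $n<|s|$. All finite initial segments of $y$ belong to $N$, so $\delta y\in[T^\gamma_{k,\mu}]$.

If $w\in\mu^k$, then $w\delta\in\nu^{k+1}$. Therefore $\delta y$ is $(k,\mu)$-safe at $1,\dots,|s|$.

To check safety at $0$, consider
$$E=\{\alpha<\lambda:\exists w\in\mu^k\ \ w\alpha y\in A_k\}.$$
This set belongs to $N$, and thinness gives $|E|\le|\mu|$. Take an injection $f:E\to\mu$ in $N$. If $\delta\in E$, then $f(\delta)\in N'\cap\mu\subseteq N$, and so $\delta\in N$. Hence $\delta\notin E$, and $\delta y$ is $(k,\mu)$-safe at $0$.

Thus $\delta s\in T^{\gamma+1}_{k,\mu}$, that is, $s\in S'_{\gamma+1}$. Lemma 2 now applies.

**Step 3: the contradiction.** We first check that $\mathrm{rk}_\ell(S_\xi)\ge\eta$. If $\xi(k+1,\nu)>\xi$, including the case $\xi(k+1,\nu)=\infty$, then $S_\xi$ has an infinite branch. Otherwise, minimality gives $\xi(k+1,\nu)=\xi$ and $\eta(k+1,\nu)\ge\eta$.

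By Step 2 and Lemma 3, applied to the ordinal $\eta$, we get $\mathrm{rk}_\ell(S'_\xi)\ge\eta$. It follows that $\langle\delta\rangle\in\ell^\eta T^\xi_{k,\mu}$. Hence $\mathrm{rk}_\ell(T^\xi_{k,\mu})\ge\eta+1$, contradicting the definition of $\eta$. ∎

**Proof of Theorem A.** We have already proved (2)⇔(3).

(1)⇒(2): The tails of an infinite free sequence generate strictly decreasing subalgebras.

(2)⇒(4): Given a $\kappa$-thin sequence of $F_\sigma$ sets, take $C$ from Proposition 6. Each $A_n\cap C$ is an $F_\sigma$ set with empty interior in $C$, so it is meager in $C$. Since $C$ is nonempty and completely metrizable, these sets do not cover it.

(4)⇒(1): This is the argument of [Do, Theorem 3.3]. Suppose that an algebra on $\lambda$ with at most $\kappa$ operations has no infinite free subset. The sets
$$A_n=\{x:x_n\text{ is generated by }\{x_m:m\ne n\}\}$$
form a $\kappa$-thin open cover. Open subsets of a metrizable space are $F_\sigma$. ∎

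**Proof of Theorem B.** If $\lambda\le\kappa^{\aleph_0}$ and $\lambda<\mathfrak f$, then Theorem A and Proposition 5 give $\mathrm{KL}(\lambda,\kappa)$. Any witness to $\mathrm{KL}(\lambda,\kappa)$ is a continuous reduction.

Conversely, let $\Phi:\lambda^\omega\to\kappa^\omega$ be a continuous reduction. It is injective on the constant sequences, so $\lambda\le\kappa^{\aleph_0}$. Suppose that $\lambda\ge\mathfrak f$. We have $D_{\aleph_0}(\mathfrak f)$ and $\neg D_{\aleph_0}(\kappa)$, so Proposition 4 applies to $\Phi{\restriction}\mathfrak f^\omega$. It gives two sequences that differ infinitely often and have the same image. This is impossible for a reduction.

The last assertion of Theorem B follows in the same way from (1)⇒(3) of Theorem A. ∎

## 6. Thin $G_\delta$ covers

We prove Theorem D. We use condensation and the following form of Kunen's theorem [Kan, Theorem 21.1]: if $\alpha,\theta$ are limit ordinals and $j:L_\alpha\to L_\theta$ is elementary with critical point less than $|\alpha|$, then $0^\sharp$ exists.

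Covers restrict to smaller cardinals, so assume $\lambda\ge\omega_1$, and put $\theta=\lambda^+$. All cardinals are computed in $V$. For $S\subseteq L_\theta$, let $\mathrm{Hull}(S)\prec L_\theta$ be the closure of $S$ under the definable Skolem functions.

Let $N\subseteq N'$ be countable elementary submodels of $L_\theta$ with $\omega_1\in N$. Call $N'$ *tame over $N$* if:

- **(T1)** $N'\cap\omega_1=N\cap\omega_1$.
- **(T2)** For every ordinal $\delta\in N'$ and every $Z\in N'$, there is $Y\in\mathrm{Hull}(N\cup(N'\cap\delta))$ with $Y\cap\delta^{<\omega}=Z\cap\delta^{<\omega}$.

Condition (T2) is a version of weak amenability.

**Lemma 7.** If $\operatorname{otp}(N\cap\theta)=\operatorname{otp}(N'\cap\theta)$, then (T2) holds.

*Proof.* Given $\delta,Z\in N'$, put $Q=\mathrm{Hull}(N\cup(N'\cap\delta))$. Since $N\subseteq Q\subseteq N'$, the ordinals of $Q$ and of $N'$ have the same order type. By condensation, the transitive collapse maps $\pi$ of $Q$ and $\pi'$ of $N'$ have the same range $L_\alpha$.

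Moreover $Q\cap\delta=N'\cap\delta$, so $\pi$ and $\pi'$ agree on $N'\cap\delta^{<\omega}$. Put $Y=\pi^{-1}(\pi'(Z))$. Then $s\in Y\iff s\in Z$ for all $s\in N'\cap\delta^{<\omega}$. Since $Y,Z,\delta\in N'$, elementarity extends this equivalence to all $s\in\delta^{<\omega}$. ∎

**Lemma 8.** Suppose that $0^\sharp$ does not exist. For fixed $N$, the set $U$ of ordinals belonging to some model tame over $N$ is countable.

*Proof.* Let $X=\mathrm{Hull}(N\cup U)$. We first show that $X\cap\omega_1=N\cap\omega_1$.

Suppose $\gamma\in(X\cap\omega_1)\setminus N$. Choose a finite nonempty $a\subseteq U$ with $\gamma\in\mathrm{Hull}(N\cup a)$ and with $\delta=\max a$ as small as possible. By (T1), every element of $U$ that is at most $\omega_1$ belongs to $N$. Hence $\delta>\omega_1$.

Let $b$ enumerate $a\setminus\{\delta\}$, and choose $N'$ tame over $N$ with $\delta\in N'$. For some formula $\varphi$ and some $p\in N$, the ordinal $\gamma$ is the unique solution of $\varphi(v,b,\delta,p)$ in $L_\theta$. The set
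$$Z=\{\zeta c\in\delta^{1+|b|}:L_\theta\models\varphi(\zeta,c,\delta,p)\}$$
belongs to $L_\theta$ and is definable there from $\delta$ and $p$. Thus $Z\in N'$.

Take $Y$ as in (T2). Then $\gamma$ is the unique $\zeta<\omega_1$ with $\zeta b\in Y$. Consequently
$$\gamma\in\mathrm{Hull}\big(N\cup(a\setminus\{\delta\})\cup(N'\cap\delta)\big)\subseteq\mathrm{Hull}\big(N\cup(U\cap\delta)\big).$$
This contradicts the minimality of $\delta$.

So $X\cap\omega_1$ is countable. If $X$ were uncountable, its inverse collapse $j:L_\alpha\to L_\theta$ would satisfy $\operatorname{crit}(j)<\omega_1\le|\alpha|$. Kunen's theorem would then give $0^\sharp$. Therefore $X$ is countable, and so is $U$. ∎

**Proof of Theorem D.** Fix functions $h_i:L_\theta\to L_\theta$, for $i<\omega$, such that $\{h_i(\alpha):i<\omega\}=\alpha$ whenever $0<\alpha<\omega_1$.

For $x\in\lambda^\omega$, let $N_n(x)$ be the closure of $\{x_m:m\ge n\}\cup\{\omega_1\}$ under the $h_i$ and the definable Skolem functions of $L_\theta$. It is a countable elementary submodel of $L_\theta$ whose intersection with $\omega_1$ is an ordinal. Put
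$$A_n=\{x:N_n(x)\text{ is tame over }N_{n+1}(x)\}.$$

*The sets cover $\lambda^\omega$.* For fixed $x$, the ordinals $N_n(x)\cap\omega_1$ and $\operatorname{otp}(N_n(x)\cap\theta)$ are nonincreasing, hence eventually constant. By Lemma 7, $x\in A_n$ for all large $n$.

*The cover is $\aleph_0$-thin.* The model $N_{n+1}(x)$ is constant along a line in direction $n$. If $x\in A_n$, then $x_n$ belongs to the countable set that Lemma 8 assigns to this model.

*Each $A_n$ is $G_\delta$.* The elements of $N_n(x)$ are the values of countably many terms in the coordinates $x_m$ with $m\ge n$. Call a term a *tail term* if it uses only coordinates with $m>n$. Any condition on the values of finitely many fixed terms defines a clopen subset of $\lambda^\omega$.

Condition (T1) says that for every term $a$ there is a tail term $b$ such that $a(x)\notin\omega_1$ or $a(x)=b(x)$.

Condition (T2) says that for all terms $a,z$ there are a definable Skolem function $f$, finitely many tail terms $\bar b$ and finitely many terms $\bar c$ with the following property. If $a(x)$ is an ordinal, then the values $\bar c(x)$ are ordinals below $a(x)$, and
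$$f(\bar b(x),\bar c(x))\cap a(x)^{<\omega}=z(x)\cap a(x)^{<\omega}.$$

Each condition therefore defines a countable intersection of open sets. ∎

## 7. What remains open

For $\kappa\ge\mathfrak f$ we have proved only that $\lambda\le\kappa^{\aleph_0}$ and $\neg\mathrm{Fr}_\kappa(\lambda)$ are necessary for $\mathrm{KL}(\lambda,\kappa)$. A remark in [Sh] asserts, without details, a corresponding extension of the positive theorem. We have neither used nor verified that remark.

Two further questions remain. Does $\mathrm{Fr}(\lambda)$ rule out *Borel* reductions $\lambda^\omega\to2^\omega$? What is the exact strength of the Borel version of $S(\aleph_0)$? By Theorem D and [Do], it lies between $0^\sharp$ and a cardinal $\lambda\to(\omega_1+\omega)^{<\omega}_2$.
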